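# A short proof of the $h^{-4/3}\log(1/h)$ resolvent bound for short-range $L^\infty$ potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Vodev's semiclassical resolvent bound for real potentials $V=O(\langle x\rangle^{-\delta})$ on $\mathbb R^n$, with $n\ge3$ and $\delta>3$. The piecewise construction of a Carleman phase and weight is replaced by one explicit formula on the whole half-line. The proof has no cutoffs and no case distinctions, and it works unchanged for $\delta>2$.

## 1. Introduction

Let $P=-h^2\Delta+V$ on $L^2(\mathbb R^n)$, with domain $H^2(\mathbb R^n)$. Fix $E>0$ and $s>1/2$, and put
$$
g_s^\pm(h,\varepsilon)=\log\big\|\langle x\rangle^{-s}(P-E\pm i\varepsilon)^{-1}\langle x\rangle^{-s}\big\|_{L^2\to L^2}.
$$

**Theorem 1.** *Let $n\ge3$. Let $V$ be real and measurable, with $|V(x)|\le K(1+|x|)^{-\delta}$ for some $K>0$ and $\delta>2$. There are $C,h_0>0$, depending only on $K,\delta,E,s$, such that*
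$$
g_s^\pm(h,\varepsilon)\le Ch^{-4/3}\log(1/h)\qquad(0<h\le h_0,\quad 0<\varepsilon<1).
$$

The case $\delta>3$ is the main theorem of Vodev [9].

### Previous results

The bound $g_s^\pm\le C/h$ is due to Burq [1] for smooth decaying potentials; see also Cardoso and Vodev [2]. Datchev [3] proved it assuming only one radial derivative.

For compactly supported $L^\infty$ potentials, the bound $Ch^{-4/3}\log(1/h)$ is due to Klopp and Vogel [5] and to Shapiro [7]. Vodev extended it to $\delta>3$ in [9], and added a long-range part in [10]. Galkowski and Shapiro [4] simplified the computations and reached $\delta>2$, together with a borderline condition at $\delta=2$. Shapiro [8] treated dimension two, singularities at the origin and slower decay.

The simplest earlier proofs of Vodev's theorem that I know are those in [9] and [4].

### What is new

Theorem 1 is known, and the contribution here is its proof. It differs from those in [9] and [4] in three ways.

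1. **There is no division into zones.** In [9], the phase and weight are defined piecewise around a radius $a=h^{-m}$, and the key inequality is checked separately on three intervals. In [4], their logarithmic derivatives are defined piecewise, the inequality is checked on two intervals, and further lemmas recover and bound the functions. Here both are governed by the single smooth function
$$q(r)=(1+r)^{-1}(1+r/\tau)^{-\eta}.$$
Its second factor makes the passage to infinity at a uniformly small cost. One term then dominates the potential at every radius.

2. **The weight need not vanish at the origin.** The boundary term there has a favourable sign, so nothing has to be modified near $r=0$.

3. **The main estimate does not involve $\varepsilon$.** It is an inequality at real energy, of degree one in $(P-E)u$, and it holds on all of $H^2$. The resolvent bound follows by pairing the equation with $u$. This replaces the auxiliary estimate for the conjugated operator, the two absorption arguments and the two ranges of $\varepsilon$ in [9].

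Several ingredients are borrowed. The spherical energy is that of [2, 3, 7], in Vodev's form [9], which treats the second derivative of the phase as an error. The use of logarithmic derivatives, and of a bounded increasing factor in the derivative of the phase, comes from [4]. Keeping the source paired with the multiplier is standard in Morawetz estimates for the Helmholtz equation, as in [6].

No result of these papers is used. Beyond basic calculus and operator theory, we need only Hardy's inequality:
$$
\big\|\,u/|x|\,\big\|_{L^2}\le \tfrac{2}{n-2}\|\nabla u\|_{L^2}\qquad(u\in H^1(\mathbb R^n),\ n\ge3).
$$

Section 2 is the complete proof. Section 3, which is not needed for Theorem 1, applies the same argument to slower decay.

## 2. Proof of Theorem 1

Write $r=|x|$, $R=1+r$, and
$$
L=h^{-2}(P-E)=-\Delta+W-\lambda,\qquad W=h^{-2}V,\qquad \lambda=h^{-2}E.
$$
Set
$$
\eta=\min\Big\{1,\ 2s-1,\ \frac{\delta-2}{2}\Big\},\qquad \tau=\Big(\frac{K^2}{2\eta}\Big)^{1/3}h^{-4/3},
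$$
and take $h$ so small that $1\le\tau\le\lambda/11$.

### Step 1. The weights

For $r\ge0$ define
$$
q=\frac1R\Big(1+\frac r\tau\Big)^{-\eta},\qquad p=\tau\theta q,\qquad\text{where }\ \theta=2-R^{-\eta}.
$$
Then $1\le\theta\le2$, $\ 0\le\theta'\le1$ and $R^{-1-\eta}\le q\le 1/R$. In particular $p\le2\tau q\le2\tau$. We also have
$$
\frac{p'}p=\frac{\theta'}\theta-\frac1R-\frac{\eta}{\tau+r},
\qquad
q\ge\frac{1-r/\tau}{R}\ge\frac1R-\frac1\tau .
$$
Hence $|p'/p|\le2$ and $p'/p+q\ge\theta'/2-2/\tau$. Since $p\le 2\tau$, this gives
$$
|p'|\le2p,\qquad 2p(p'+qp)\ge\theta'p^2-8p. \tag{1}
$$
By the choice of $\eta$ and $\tau$,
$$
|W|^2\le K^2h^{-4}R^{-4-4\eta}=2\eta R^{-1-\eta}\big(\tau R^{-1-\eta}\big)^3\le2\theta'p^3 . \tag{2}
$$
This inequality is the source of the exponent $4/3$. Finally,
$$
\int_0^\infty q\,dr\le\int_0^\tau\frac{dr}{1+r}+\int_\tau^\infty\frac{\tau^\eta\,dr}{r^{1+\eta}}=\log(1+\tau)+\frac1\eta .
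$$
As $p+q\le3\tau q$, the function $w(r)=\exp\big(2\int_0^r(p+q)\big)$ satisfies
$$
1\le w\le M:=\exp\big(6\tau\log(1+\tau)+6\tau/\eta\big). \tag{3}
$$

### Step 2. An inequality at real energy

Put $Zu=\partial_ru+\big(\frac{n-1}{2r}+p\big)u$, and let $\|\cdot\|$ be the norm of $L^2(\mathbb R^n)$. By Hardy's inequality,
$$
\|Zu\|\le3\|\nabla u\|+2\tau\|u\|. \tag{4}
$$
We claim that for every $u\in H^2(\mathbb R^n)$,
$$
\int_{\mathbb R^n}q\,\big(|u|^2+|Zu|^2\big)\,dx\le M\int_{\mathbb R^n}|Lu|\,|Zu|\,dx. \tag{5}
$$

By (4), both sides are continuous on $H^2$, so we may assume $u\in C_c^\infty(\mathbb R^n)$. Regard
$$
v=r^{\frac{n-1}2}u,\qquad z=r^{\frac{n-1}2}Zu,\qquad g=r^{\frac{n-1}2}Lu
$$
as functions of $r>0$ with values in $L^2(\mathbb S^{n-1})$. Denote the norm and inner product of that space by $\|\cdot\|_S$ and $(\cdot,\cdot)$. Then $z=v'+pv$ and $g=-v''+(A+W-\lambda)v$, where
$$
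A=r^{-2}\Big(-\Delta_{\mathbb S^{n-1}}+\frac{(n-1)(n-3)}4\Big)\ge0.
$$
With $Q=\lambda+p^2-A$, these relations read
$$
v'=z-pv,\qquad z'=pz-Qv+(W+p')v-g.
$$

Differentiate the energy $F=\|z\|_S^2+(Qv,v)$. The terms $\pm2\operatorname{Re}(Qv,z)$ cancel, and we get
$$
F'+2(p+q)F=(4p+2q)\|z\|_S^2+\big((Q'+2qQ)v,v\big)+2\operatorname{Re}\big((W+p')v-g,\,z\big). \tag{6}
$$
Since $A\ge0$ and $q\le1/r$, (1) gives
$$
Q'+2qQ=2\lambda q+2p(p'+qp)+2\Big(\frac1r-q\Big)A\ \ge\ 2\lambda q+\theta'p^2-8p .
$$
By (1) and (2), we have pointwise
$$
2|(W+p')v|\,|z|\le4p|z|^2+\frac{|W|^2+p'^2}{2p}|v|^2\le4p|z|^2+(\theta'p^2+2p)|v|^2. \tag{7}
$$
Insert these two bounds in (6). The remaining coefficient of $\|z\|_S^2$ is $2q$. That of $\|v\|_S^2$ is $2\lambda q-10p\ge(2\lambda-20\tau)q\ge2q$. Multiplying by $w$ and using (3), we obtain
$$
(wF)'\ge2q\big(\|v\|_S^2+\|z\|_S^2\big)-2M|(g,z)|. \tag{8}
$$

Now $F$ vanishes for large $r$, and
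$$
-F\le(Av,v)=r^{n-3}\Big(\|\nabla_{\mathbb S^{n-1}}u\|_S^2+\frac{(n-1)(n-3)}4\|u\|_S^2\Big).
$$
The right side tends to $0$ as $r\to0$; for $n=3$ this is because $\nabla_{\mathbb S^{n-1}}u=O(r)$. Therefore
$$
\limsup_{\rho\to0}\int_\rho^\infty(wF)'\,dr=\limsup_{\rho\to0}\big(-w(\rho)F(\rho)\big)\le0.
$$
Integrating (8) proves (5).

### Step 3. The resolvent

Let $\sigma=\pm\varepsilon h^{-2}$. Take $f$ with $Y:=\|q^{-1/2}f\|<\infty$, and put $u=(L+i\sigma)^{-1}f\in H^2$. Let $X^2<\infty$ be the left side of (5). By Cauchy–Schwarz, both $\int|f||u|$ and $\int|f||Zu|$ are at most $XY$.

Pairing the equation with $u$ gives
$$
\|\nabla u\|^2+\int(W-\lambda)|u|^2\,dx+i\sigma\|u\|^2=\int f\bar u\,dx .
$$
The imaginary part, and then the real part, yield
$$
|\sigma|\,\|u\|^2\le XY,\qquad |\sigma|\,\|\nabla u\|^2\le\big(|\sigma|+\lambda+\|W\|_\infty\big)XY\le N^2XY, \tag{9}
$$
where $N=h^{-1}\sqrt{1+E+K}$. Since $Lu=f-i\sigma u$, it follows from (5), (4) and (9) that
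$$
X^2\le M\big(XY+|\sigma|\,\|u\|\,\|Zu\|\big)\le M(1+2\tau+3N)\,XY .
$$
Thus $\|q^{1/2}u\|\le M(1+2\tau+3N)\|q^{-1/2}f\|$.

Finally, $(P-E\pm i\varepsilon)^{-1}=h^{-2}(L+i\sigma)^{-1}$ and $\langle x\rangle^{-2s}\le2R^{-1-\eta}\le2q$. Hence
$$
g_s^\pm(h,\varepsilon)\le6\tau\log(1+\tau)+\frac{6\tau}\eta+\log\big(2h^{-2}(1+2\tau+3N)\big). \tag{10}
$$
Since $\tau$ is a constant multiple of $h^{-4/3}$, Theorem 1 follows. $\qquad\blacksquare$

**Remark.** As in [9], the proof allows complex $V$ whose imaginary part has the appropriate sign, namely $\pm\operatorname{Im}V\ge0$ for $P-E\pm i\varepsilon$. Steps 1 and 2 do not use that $V$ is real. Under this sign condition the resolvent exists and (9) still holds.

## 3. Slower decay

Changing only $\theta$, $\tau$ and $\eta$ gives two further bounds.

**Theorem 2.** *Let $n\ge3$ and let $V$ be real and measurable. The following hold for small $h$, uniformly in $0<\varepsilon<1$.*

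*(a) Suppose $|V|\le KR^{-2}m(r)$, where $m\ge0$ is bounded and $\int_0^\infty m^2R^{-1}dr<\infty$. Then $g_s^\pm\le Ch^{-4/3}\log(1/h)$.*

*(b) Suppose $|V|\le KR^{-\delta}$ with $1<\delta<2$. Then $g_s^\pm\le Ch^{-2\delta/(2\delta-1)}\log(1/h)$.*

Part (a) is the borderline result of [4, Theorem 1]. Under the hypothesis of (b), [8, Theorem 1.1] gives $C_\kappa h^{-2\delta/(2\delta-1)-\kappa}$ for every $\kappa>0$, with a slight refinement in the remark that follows it. Part (b) reduces this loss to one logarithm. Unlike [8], we do not treat $n=2$, singular potentials or long-range terms.

*Proof.* Let $0<\eta\le\min\{1,2s-1\}$. Let $\theta$ be any Lipschitz function with $1\le\theta\le2$ and $0\le\theta'\le1$. Then (1), (3), (4) and (6) remain valid, with derivatives taken almost everywhere. Suppose that $1\le\tau\le\lambda/22$ and that, in place of (2),
$$
|W|^2\le\max\{\tau^3q^3\theta',\ \tau\lambda q^2\}\quad\text{a.e.} \tag{11}
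$$
Since $p\ge\tau q$, (7) holds with an extra term $\lambda q|v|^2$ on the right. The coefficient of $\|v\|_S^2$ becomes $\lambda q-10p$, which is still at least $2q$. So (8) holds, and with it (10). It remains to verify (11).

(a) Dividing $m$ by a constant and enlarging $K$, we may assume $m\le1$ and $\int_0^\infty m^2R^{-1}dr\le1$. Take
$$
\theta(r)=1+\int_0^r\frac{m(t)^2}{1+t}\,dt,\qquad\tau=2K^{2/3}h^{-4/3}.
$$
Then $|W|^2\le\tau^3m^2/(8R^4)$.

- For $r\le\tau$ we have $q\ge1/(2R)$, so $\tau^3q^3\theta'\ge|W|^2$.
- For $r\ge\tau$ we have $q\ge\tau/(2R^2)$, so $\tau\lambda q^2\ge|W|^2$.

(b) Take $\eta\le\delta-1$ as well. With a constant $T\ge1$ to be chosen, set
$$
a=h^{-1/(2\delta-1)},\qquad\tau=Ta^{2\delta},\qquad\theta=1+\min\{R/a,1\}^{4-2\delta}.
$$
For small $h$ we have $\theta'\le1$ and $1\le a\le\tau\le\lambda/22$, the last because $2\delta/(2\delta-1)<2$.

- For $R<a$ we have $q\ge1/(2R)$, so $\tau^3q^3\theta'\ge\frac{2-\delta}4\,T^3h^{-4}R^{-2\delta}$.
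- For $R>a$ we have $1+r/\tau\le2R/a$. Hence $q\ge(a/R)^{\delta-1}/(2R)$, so $\tau\lambda q^2\ge\frac14TE\,h^{-4}R^{-2\delta}$.

Thus (11) holds once $T$ is large in terms of $K$, $E$ and $\delta$. $\qquad\blacksquare$
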